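# Dynamic measure matching is complete: exact certificates, a strong converse, and the limits of finite Q-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varshney's dynamic measure matching gives a sufficient condition for a prescribed signaling behavior to achieve the feedback capacity $C$ of a unifilar finite-state channel. We prove that, with countably many receiver contexts, the condition is also necessary on every strongly connected channel. Every such channel satisfies an exponential strong converse, with $\log M^*(n,\varepsilon)=nC+O(\sqrt n)$. Using the last $k$ outputs as context gives $C$ to within $\log|\mathcal S|/(k+1)$, and this bound is sharp. For a binary two-state channel, however, no finite context graph is exact. This answers a question of Sabag, Permuter and Pfister. Finally, we determine the capacity of Varshney's refractory channels for all parameters.

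## 1. Setting and previous results

Logarithms are base two. A unifilar channel has finite alphabets $\mathcal S,\mathcal X,\mathcal Y$, an output law $W(y|s,x)$, and a state update $S_t=f(S_{t-1},X_t,Y_t)$. The initial state $s_0$ is known. The channel is *connected* if every state can be reached from every other with positive probability under some inputs. We impose no input cost.

Write $C$ for the feedback capacity. Write $M^*(n,\varepsilon)$ for the largest size of a length-$n$ feedback code with average error at most $\varepsilon$. For a causal input rule, put
$$I_n=\sum_{t=1}^n I(S_{t-1},X_t;Y_t\mid Y^{t-1}).$$
For connected channels, $C=\lim_n n^{-1}\max I_n$ [2].

A *context graph*, or Q-graph, is a finite or countable set $\mathcal Q$ with an initial node $q_0$ and an update $Q_t=g(Q_{t-1},Y_t)$. A *certificate of level $\rho$* consists of a context graph, test laws $T(\cdot|q)$, and a real potential $v\ge0$ such that
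$$\Delta(s,q,x):=\rho+v(s,q)-D\big(W(\cdot|s,x)\|T(\cdot|q)\big)-\sum_yW(y|s,x)\,v\big(f(s,x,y),g(q,y)\big)\ge0 \tag{1}$$
for every $x$ and every pair $(s,q)$ reachable from $(s_0,q_0)$. On a finite graph, $v\geq0$ is only a normalization.

**Matching.** Building on the duality bound of Huleihel, Sabag, Aharoni and Permuter [6], Varshney [1, Theorem 1] proves that every causal rule satisfies
$$n\rho+v(s_0,q_0)-\mathbb Ev(S_n,Q_n)-I_n=\mathbb E\sum_{t=1}^n\Delta_t+D(P_{Y^n}\|T_{Y^n}). \tag{2}$$
Here $\Delta_t=\Delta(S_{t-1},Q_{t-1},X_t)$ and $T_{Y^n}(y^n)=\prod_tT(y_t|q_{t-1})$. The identity is stated for finite graphs. It extends to countable graphs because only finitely many contexts occur by time $n$.

Thus a certificate of level $\rho$ proves $C\le\rho$, and so proves optimality of any behavior whose codes achieve rate $\rho$ [1, Corollary 1]. Only this sufficiency is established in [1].

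**Finite graphs.** For a finite graph $g$, let $\mathcal M(g)$ be the set of laws $\mu(s,q,x)$ under which $(f(S,X,Y),g(Q,Y))$ has the same law as $(S,Q)$, where $Y\sim W(\cdot|S,X)$. The bound of Sabag, Permuter and Pfister [4], in the convex form of [5], is
$$C\le U(g):=\max_{\mu\in\mathcal M(g)}I_\mu(S,X;Y\mid Q).$$
They ask whether some finite graph always gives equality [4, Remark 1]. The question is left open in [5] and in the 2026 survey [7]. Multi-letter upper and lower bounds with corrections $\log|\mathcal S|/n$ are known [3]. Their difference also contains a channel-dependent term comparing the best and worst initial states.

**Strong converses.** The strong converse for memoryless channels with feedback is classical (Kemperman and Kesten; see [8]). Varshney [1, Theorem 7] proves an exponential strong converse for his refractory channel $\mathsf{SRT}_d(a)$ at $a=1/3$. I know of no strong converse covering all connected unifilar channels with feedback.

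**Refractory channels.** These channels are defined in Section 8. Let $\rho_d=\log\lambda_d$, where $\lambda_d>1$ solves $\lambda_d^{d+1}=\lambda_d^d+1$. Let $a_c\approx0.7729$ be the nonzero root of $H_2(a)=a$. By [1, Theorem 6], $C=\rho_d$ exactly when $a\le a_c$, and the zero-error feedback capacity is $\rho_d$ for $a<1$. The capacity for $a>a_c$ and the zero-error capacity at $a=1$ are left open.

## 2. New results

For a connected channel, let $\Theta<\infty$ be the largest expected hitting time of one state from another under independent uniform inputs. Put
$$K=\log|\mathcal S|+1+\Theta\log(2|\mathcal Y|),\qquad c=K+\log|\mathcal S|+2\log|\mathcal Y|+6.$$

**Theorem 1 (Matching is necessary and sufficient).** Every connected channel has a certificate of level exactly $C$. Its context is the output history, and
$$0\le v(s,y^t)\le3K+1+2\log(t+1).$$
Consequently:

(a) An achievable rate $\rho$ equals $C$ if and only if a certificate of level $\rho$ exists.

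(b) For the certificate above, a sequence of causal rules has $I_n/n\to C$ if and only if both $\mathbb E\sum_{t\le n}\Delta_t=o(n)$ and $D(P_{Y^n}\|T_{Y^n})=o(n)$.

**Theorem 2 (Strong converse).** On a connected channel, every length-$n$ feedback code with $M$ equiprobable messages and success probability $2^{-L}$ satisfies
$$\log M\le nC+K+\pi c\sqrt{nL}+L. \tag{3}$$
Moreover, for $0<\varepsilon<1$,
$$\log M^*(n,\varepsilon)\ge nC-K-2c\sqrt{2n/\varepsilon}-\log(4/\varepsilon). \tag{4}$$

Hence $\log M^*(n,\varepsilon)=nC+O(\sqrt n)$. At rate $C+\delta$, the success probability decays with exponent at least $\min\{\delta/2,\ \delta^2/(2\pi c)^2\}$. The order $\sqrt n$ cannot be improved even for memoryless channels [9].

**Theorem 3 (Sharp approximation by finite graphs).** Let $g_k$ be the graph whose context is the last $k$ outputs. For every connected channel and every $k\geq0$,
$$C\le U(g_k)\le C+\frac{\log|\mathcal S|}{k+1}.$$
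The graph $g_k$ carries a certificate of every level greater than $U(g_k)$. For each $k$, some connected channel with $|\mathcal S|>1$ attains the upper bound.

The error bound does not depend on $W$ or on any mixing time. Taking $k=\lfloor(\log|\mathcal S|)/\varepsilon\rfloor$ gives $C$ to within $\varepsilon$ by one convex program in at most $|\mathcal X||\mathcal S|^{1+(\log|\mathcal Y|)/\varepsilon}$ variables.

**Theorem 4 (Finite graphs need not be exact).** Let $\mathcal S=\mathcal X=\mathcal Y=\{0,1\}$, fix $0<p_0<p_1<1$, and set
$$W(1|s,x)=p_s,\qquad f(s,x,0)=s,\qquad f(s,x,1)=x.$$
This channel is connected. Every finite graph $g$ has $U(g)>C$, and no finite graph carries a certificate of level $C$.

Thus the question of [4] has a negative answer, and the countable context set in Theorem 1 is unavoidable.

**Theorem 5 (The whole refractory family).** Let $d\ge2$ and $a\in[0,1]$. Put $\gamma=1$ if $a\le a_c$, and $\gamma=2^{1-H_2(a)/a}$ otherwise.

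(a) The feedback capacity of $\mathsf{SRT}_d(a)$ is $\log\lambda$, where $\lambda>1$ is the unique solution of
$$\lambda^{d+1}-\frac1{\lambda-1}=\frac{\gamma+\gamma^{-1}}2. \tag{5}$$

(b) The zero-error feedback capacity is $\rho_d$ also at $a=1$.

(c) Let $a\le1/2$, and let $N_{\rm p}$ count premature requests. Every length-$n$ code with $M$ equiprobable messages satisfies, for every $j\ge0$,
$$\Pr\{\text{correct decoding},\ N_{\rm p}\ge j\}\le M^{-1}\,2^{(n+d+1)\rho_d}\max\{2a,1-a\}^{\,j-1}.$$

For example, $d=2$ and $a=1$ give $C\approx0.5738$, whereas $\rho_2\approx0.5515$. At $a=1/3$, part (c) has the same exponents as [1, Theorem 7].

Connectivity cannot simply be dropped from Theorems 1 and 2. Suppose the first output is a fair bit that selects, forever, either a noiseless binary channel or a useless one. Then $C=0$. Yet $I_n/n\to1/2$ is possible, and rate one is achievable with success probability $1/2$.

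## 3. The finite-horizon value function

We use three standard facts.

- **(F1)** A finite memoryless channel with rows $P_i$ has capacity $\min_T\max_iD(P_i\|T)$. The minimum is attained by the capacity-achieving output law [10].
- **(F2)** A random finite string $\omega$ over $\mathcal Y$ has $H(\omega)\le1+\mathbb E|\omega|\log(2|\mathcal Y|)$. To see this, compare its law with the probability law $\frac12(2|\mathcal Y|)^{-|\omega|}$.
- **(F3)** If $A$ has law $p$ on a finite set $\mathcal A$, then $\|\log p(A)\|_{L^2}\le\log|\mathcal A|+3$. This follows from $\Pr\{-\log p(A)>\log|\mathcal A|+u\}\le2^{-u}$. The same bound holds for conditional laws.

A *strategy* $\sigma$ of length $n$ assigns an input to each output history of length less than $n$. Let $W_{s,\sigma}$ be the resulting law of $Y^n$ from state $s$.

We now allow a random initial state $S_0\sim z$ that only the encoder knows. A randomized causal rule is then a random strategy $\Sigma$, drawn given $S_0$. The chain rule gives
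$$I_n=H(Y^n)-\sum_{t=1}^n\mathbb EH\big(W(\cdot|S_{t-1},X_t)\big)=I(S_0,\Sigma;Y^n).$$
Let $V_n(z)$ be the maximum of $I_n$ over all rules, with $V_0=0$. Write $V_n(s)$ when $z$ is the point mass at $s$. Let $z_t$ be the conditional law of $S_t$ given $Y^t$.

The recursion and the steering argument below follow [2]. Our proofs rely on the two-sided concavity in (a) and the constant error in (c).

**Lemma 1.**

(a) $V_n$ is continuous, and both $V_n$ and $H-V_n$ are concave in $z$.

(b) $V_{m+n}(z)=\max\{I_m+\mathbb EV_n(z_m)\}$, where the maximum is over rules of length $m$.

(c) For a connected channel, $\max V_n-\min V_n\le K$ and $|V_n(z)-nC|\le K$ for all $n,z$.

*Proof.* (a) The quantity $I_n$ is jointly continuous in $z$ and $P_{\Sigma|S_0}$, which range over compact sets. Hence $V_n$ is continuous. Mutual information is concave in the law of $(S_0,\Sigma)$, and maximizing subject to a prescribed marginal preserves concavity.

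For fixed $P_{\Sigma|S_0}$,
$$H(z)-I_n=H(S_0|Y^n)-\sum_sz(s)I(\Sigma;Y^n|S_0=s).$$
This is concave in $z$. Its minimum over $P_{\Sigma|S_0}$ is $H-V_n$, which is therefore concave.

(b) Given $Y^m$, the remaining inputs form a rule with initial law $z_m$. Hence $I_{m+n}\le I_m+\mathbb EV_n(z_m)$. The encoder knows $S_m$ and $z_m$, so it can obtain equality by drawing a fresh optimal strategy at time $m$.

(c) Start at $s$ and use uniform inputs until the hitting time $\tau$ of $s'$. Then run an independent random strategy $\Sigma'$ that attains $V_n(s')$. Put $\omega=Y_{n+1}^{n+\tau}$. Since $|\omega|=\tau$, the pair $(Y^n,\omega)$ determines $Y_{\tau+1}^{\tau+n}$. By (F2),
$$V_n(s')\le I(\Sigma';Y^n)+H(\omega)\le V_n(s)+1+\Theta\log(2|\mathcal Y|).$$
Part (a) gives
$$0\le V_n(z)-\sum_sz(s)V_n(s)\le H(z).$$
Hence $\max V_n-\min V_n\le K$.

By (b), $\max V_n$ is subadditive and $\min V_n$ is superadditive. Both have growth rate $C$. Fekete's lemma gives $\min V_n\le nC\le\max V_n$. ∎

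Given a law $T$ on output sequences and a history with $T(y^t)>0$, define
$$u_n(s,y^t)=\max_\sigma D\big(W_{s,\sigma}\,\|\,T_{Y_{t+1}^{t+n}|y^t}\big),$$
where $\sigma$ has length $n$. By (F1),
$$u_n(s,y^t)\ge V_n(s)\ge nC-K. \tag{6}$$
For every input $x$, the chain rule gives
$$u_{n+1}(s,y^t)\ge D\big(W(\cdot|s,x)\|T(\cdot|y^t)\big)+\sum_yW(y|s,x)\,u_n\big(f(s,x,y),y^ty\big). \tag{7}$$

## 4. Proof of Theorem 1

*Step 1: one test law for all horizons.* The channel $(s,\sigma)\mapsto Y^N$ has capacity $\max V_N\le NC+K$. By (F1), there is a law $T^{(N)}$ with
$$D(W_{s,\sigma}\|T^{(N)})\le NC+K$$
for all $s$ and all strategies of length $N$.

Let $\sigma$ have length $n\le N$. After each possible $y^n$, extend it by a strategy attaining $u_{N-n}(s_n,y^n)$ for the law $T^{(N)}$. By (6), the extension adds at least $(N-n)C-K$ to the divergence. Therefore
$$D\big(W_{s,\sigma}\|T^{(N)}_{Y^n}\big)\le nC+2K.$$

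Choose a subsequence of $N$ along which all finite marginals converge. The limits are consistent and define a law $T^\circ$ on infinite sequences. Lower semicontinuity of divergence gives
$$D(W_{s,\sigma}\|T^\circ_{Y^n})\le nC+2K\qquad\text{for all }n,s,\sigma. \tag{8}$$

*Step 2: restarts.* Define an output process $T$ as follows. Start emitting a sample of $T^\circ$. After each time $t\ge1$, independently with probability $(t+1)^{-2}$, switch to the beginning of a fresh sample.

Since $\prod_{j\ge1}(1-(j+1)^{-2})=1/2$, the last restart is at time $t$ with probability at least $1/(2(t+1)^2)$. This event is independent of $Y^t$. Hence, for all strings $\omega$ and all $t\ge0$,
$$T(\omega\mid y^t)\ge\frac{T^\circ(\omega)}{2(t+1)^2}.$$
The case $t=0$ and (8) show that every reachable history has positive $T$-probability. For this $T$, (6) and (8) give
$$-K\le u_n(s,y^t)-nC\le2K+1+2\log(t+1).$$

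*Step 3: the potential.* Put
$$v(s,y^t)=K+\liminf_{n\to\infty}\big(u_n(s,y^t)-nC\big).$$
This satisfies the stated bounds. Subtract $nC$ from (7) and take lower limits. The lower limit of a finite sum is at least the sum of the lower limits, so (1) holds with $\rho=C$.

Part (a) follows because (2) bounds $C$ by the level of any certificate. For part (b), the potential terms in (2) are $O(\log n)$ uniformly over rules, and both terms on its right side are nonnegative. ∎

## 5. Proof of Theorem 2

Entropy is not Lipschitz in total variation, but it is Lipschitz in Hellinger distance. Two-sided concavity transfers this property to the value function.

**Lemma 2.** Let $F$ be a continuous function on the probability simplex of a finite set $\mathcal A$. Suppose $F$ and $H-F$ are concave, and the values of $F$ at point masses differ by at most $b$. Then
$$|F(p)-F(q)|\le\pi(b+\log|\mathcal A|+3)\sqrt{D(p\|q)}.$$

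*Proof.* Add a constant so that $0\le F(\delta_i)\le b$ for all $i\in\mathcal A$.

Fix an interior point $r$. Supporting affine functions of $F$ and $H-F$ at $r$ must sum to the unique tangent of $H$, namely $r'\mapsto-\sum_ir'(i)\log r(i)$. So $F$ has a unique supporting affine function $r'\mapsto\sum_ir'(i)\phi_r(i)$, and is differentiable at $r$. Evaluating the two supporting functions at $\delta_i$ gives
$$0\le F(\delta_i)\le\phi_r(i)\le F(\delta_i)-\log r(i).$$
By (F3),
$$\Big(\sum_ir(i)\phi_r(i)^2\Big)^{1/2}\le b+\log|\mathcal A|+3.$$

For interior $p,q$, join $\sqrt p$ to $\sqrt q$ by the shorter great-circle arc $e(\theta)$, at unit speed. Its coordinates are positive, and its length is at most $\frac\pi2\|\sqrt p-\sqrt q\|_2$. With $r=e(\theta)^2$ taken coordinatewise, Cauchy–Schwarz gives
$$\Big|\frac d{d\theta}F(r)\Big|=2\Big|\sum_ie_i'e_i\phi_r(i)\Big|\le2(b+\log|\mathcal A|+3).$$
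Hence
$$|F(p)-F(q)|\le\pi(b+\log|\mathcal A|+3)\|\sqrt p-\sqrt q\|_2.$$
This extends to the boundary by continuity. Finally, $\|\sqrt p-\sqrt q\|_2^2\le D(p\|q)$. ∎

### The converse

We condition on correct decoding, following the change-of-measure method of [11, 12]. By fixing the best random seed, we may assume the code is deterministic.

Let $P$ be the joint law of the message $\mathsf m$ and $Y^n$. Let $\tilde P$ be $P$ conditioned on correct decoding. Tildes denote quantities under $\tilde P$, and $D(\tilde P\|P)=L$. Define
$$d_t=\tilde{\mathbb E}\,D\big(\tilde P_{Y_t|\mathsf m,Y^{t-1}}\,\|\,W(\cdot|S_{t-1},X_t)\big).$$
The chain rule gives $\sum_td_t\le L$.

Under $\tilde P$, the message is a function of $Y^n$, and each message has probability at most $2^L/M$. Thus
$$\log M-L\le\tilde H(\mathsf m)=\sum_{t=1}^n\tilde I(\mathsf m;Y_t|Y^{t-1}). \tag{9}$$

Fix $t$. For a law $p$ on $\mathcal Y\times\mathcal S$, put
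$$\Phi(p)=H(p_Y)+\sum_yp_Y(y)V_{n-t}\big(p(\cdot|y)\big).$$
Then
$$H(p)-\Phi(p)=\sum_yp_Y(y)\,(H-V_{n-t})\big(p(\cdot|y)\big).$$
The perspective of a concave function is concave. So, by Lemma 1, Lemma 2 applies to $\Phi$ with $b=K$.

Given $Y^{t-1}$, define two laws of $(Y_t,S_t)$:

- $\tilde p$ is the conditional law under $\tilde P$.
- $p$ is obtained by drawing $\mathsf m$ from $\tilde P(\cdot|Y^{t-1})$ and then drawing $Y_t$ from the true channel $W$.

The state $S_t$ is a function of $(\mathsf m,Y^t)$, so data processing gives $\tilde{\mathbb E}D(\tilde p\|p)\le d_t$. Let $\tilde z_t$ be the $\tilde P$-law of $S_t$ given $Y^t$. Then
$$\begin{aligned}
\tilde I(\mathsf m;Y_t|Y^{t-1})+\tilde{\mathbb E}V_{n-t}(\tilde z_t)
&=\tilde{\mathbb E}\Phi(\tilde p)-\tilde H(Y_t|\mathsf m,Y^{t-1})\\
&\le\tilde{\mathbb E}\Phi(p)-\tilde{\mathbb E}H\big(W(\cdot|S_{t-1},X_t)\big)+\pi c\sqrt{d_t}\\
&\le\tilde{\mathbb E}V_{n-t+1}(\tilde z_{t-1})+\pi c\sqrt{d_t}.
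\end{aligned}$$
The first inequality uses Lemma 2 for $\Phi$, Lemma 2 for entropy on $\mathcal Y$ with $b=0$, and Jensen's inequality. The two Lipschitz constants sum to $\pi c$. The second inequality is Lemma 1(b) with $m=1$, applied to the $\tilde P$-law of $(S_{t-1},X_t)$ given $Y^{t-1}$.

Sum over $t$. The value terms telescope, and $\sum_t\sqrt{d_t}\le\sqrt{nL}$. With (9), this gives
$$\log M-L\le V_n(s_0)+\pi c\sqrt{nL}.$$
Lemma 1(c) yields (3).

### Achievability

Let $\Sigma$ attain $V_n(s_0)$, and let $T$ be its output law. Define $u$ using this $T$, and put
$$\ell_t=\log\frac{W(Y_t|S_{t-1},X_t)}{T(Y_t|Y^{t-1})},\qquad G_t=\sum_{j\le t}\ell_j+u_{n-t}(S_t,Y^t).$$
By (F1), $G_0=V_n(s_0)$. By (7), $G_t$ is almost surely finite and is a supermartingale for the filtration generated by $(\Sigma,Y^t)$. The terminal value $G_n$ is the information density of $(\Sigma,Y^n)$, so $\mathbb EG_n=G_0$. Hence $G_t$ is a martingale.

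Since $u_{n-t}(S_t,Y^t)$ depends only on $(S_t,Y^t)$, it follows that
$$u_{n-t}(S_t,Y^t)=\mathbb E\left[\log\frac{P(Y_{t+1}^n|\Sigma,Y^t)}{P(Y_{t+1}^n|Y^t)}\ \Big|\ S_t,Y^t\right].$$
Also $P(\cdot|y^t)\ge z_t(s)P(\cdot|S_t=s,y^t)$. For pairs $(s,y^t)$ of positive probability, this gives
$$u_{n-t}(s,y^t)\le I(\Sigma;Y_{t+1}^n|S_t=s,Y^t=y^t)-\log z_t(s)\le V_{n-t}(s)-\log z_t(s).$$
Together with (6), Lemma 1(c) and (F3), we obtain
$$\|u_{n-t}(S_t,Y^t)-(n-t)C\|_{L^2}\le K+\log|\mathcal S|+3.$$

By (F3), $\|\ell_t\|_{L^2}\le2\log|\mathcal Y|+6$. Also $C\le\log|\mathcal Y|$. Therefore $\|G_t-G_{t-1}\|_{L^2}\le2c$. Martingale increments are orthogonal, so $\operatorname{Var}G_n\le4c^2n$.

Draw $M$ independent copies of $\Sigma$ as codewords. Shannon's threshold-decoding bound gives a feedback code with error at most
$$\Pr\{G_n\le\log M+\log(2/\varepsilon)\}+\varepsilon/2.$$
By Chebyshev's inequality, this is at most $\varepsilon$ whenever
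$$\log M+\log(2/\varepsilon)\le V_n(s_0)-2c\sqrt{2n/\varepsilon}.$$
Rounding $M$ down costs at most one bit. If no $M\ge1$ qualifies, the right side of (4) is negative. This proves (4). ∎

## 6. Proof of Theorem 3

*The upper bound.* Fix $\mu\in\mathcal M(g_k)$ and put $m=k+1$. Draw $(S_0,Q_0)$ from $\mu$, treating $Q_0$ as private encoder randomness. Draw each input from $\mu(\cdot|S_{t-1},Q_{t-1})$. This is a causal rule with initial law $z=\mu_S$.

The resulting process is stationary, and $Q_k=Y^k$. With $h=\mathbb E_\mu H(W(\cdot|S,X))$,
$$I_\mu(S,X;Y|Q)=H(Y_m|Y^{m-1})-h\le\frac{H(Y^m)}m-h=\frac{I_m}m.$$

Stationarity also gives $\mathbb Ez_m=z$. Since $H-V_n$ is concave,
$$\mathbb EV_n(z_m)\ge V_n(z)-H(z)+\mathbb EH(z_m)\ge V_n(z)-\log|\mathcal S|.$$
Lemma 1(b) now gives, for every $n$,
$$V_{n+m}(z)\ge V_n(z)+I_m-\log|\mathcal S|.$$
Iterating this inequality and passing to the growth rate yields $mC\ge I_m-\log|\mathcal S|$. Hence $I_\mu(S,X;Y|Q)\le C+(\log|\mathcal S|)/m$.

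*Certificates.* Write $r_T(s,q,x)=D(W(\cdot|s,x)\|T(\cdot|q))$. Fix $0<\eta<1$, and restrict to test laws with all entries at least $\eta/|\mathcal Y|$. On this compact convex set, $\mathbb E_\mu r_T$ is continuous and convex in $T$. It is linear in $\mu$.

For each $\mu$, the choice $T(y|q)=(1-\eta)\mu(y|q)+\eta/|\mathcal Y|$ gives
$$\mathbb E_\mu r_T\le U(g_k)-\log(1-\eta).$$
By the minimax theorem, a single $T$ satisfies this inequality for all $\mu\in\mathcal M(g_k)$.

The dual of the linear program $\max_{\mu\in\mathcal M(g_k)}\mathbb E_\mu r_T$ minimizes $\rho$ over $(\rho,v)$, subject to (1) on all of $\mathcal S\times\mathcal Q\times\mathcal X$. This is the usual linear program of average-reward control. Shift $v$ to make it nonnegative. Since $\eta$ is arbitrary, we obtain a certificate of every level above $U(g_k)$. By (2), this also proves $C\le U(g_k)$.

*Sharpness.* Let the states be the $2^{k+1}$ positions of a cyclic binary de Bruijn sequence of order $k+1$. The channel ignores its input, emits the current symbol, and advances one position. It is connected, and $C=0$.

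Take $S$ uniform and let $Q$ be the preceding $k$ symbols. This law is stationary, and
$$I(S,X;Y|Q)=H(Y|Q)=1=\frac{\log|\mathcal S|}{k+1}.\qquad∎$$

## 7. Proof of Theorem 4

*The capacity.* In state $s$, the number of zeros before the next one has law $\Gamma_s(j)=p_s(1-p_s)^j$. For $w\in[0,1]$, put $\Gamma=(1-w)\Gamma_0+w\Gamma_1$.

The function $p_0D(\Gamma_0\|\Gamma)-p_1D(\Gamma_1\|\Gamma)$ is continuous in $w$, since the log ratios are $O(j+1)$ uniformly in $w$. It is negative at $w=0$ and positive at $w=1$. Fix $w\in(0,1)$ with
$$p_0D(\Gamma_0\|\Gamma)=p_1D(\Gamma_1\|\Gamma)=:\rho.$$

Let $\Gamma^{(k)}$ be the law of $j-k$ under $\Gamma$, conditioned on $j\ge k$. It is a mixture of $\Gamma_0$ and $\Gamma_1$, with weights proportional to $(1-w)(1-p_0)^k$ and $w(1-p_1)^k$. Hence $\theta_k:=\Gamma^{(k)}(0)$ lies in $(p_0,p_1)$ and is strictly decreasing in $k$.

Use as context the number $A_t$ of trailing zeros in $Y^t$. Set
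$$T(1|k)=\theta_k,\qquad v(s,k)=D(\Gamma_s\|\Gamma^{(k)})-\rho/p_s.$$
Convexity of divergence shows that $v$ is bounded, and $v(s,0)=0$ for both states. The chain rule gives
$$D(\Gamma_s\|\Gamma^{(k)})=D\big(\mathrm{Bern}(p_s)\|\mathrm{Bern}(\theta_k)\big)+(1-p_s)D(\Gamma_s\|\Gamma^{(k+1)}).$$
Substituting into (1) gives $\Delta\equiv0$. After adding a constant to $v$, we have a certificate of level $\rho$.

Now use independent $\mathrm{Bern}(w)$ inputs. Once a one has been emitted,
$$\Pr\{Y_t=1|Y^{t-1}\}=\theta_{A_{t-1}}. \tag{10}$$
The first one arrives in finite expected time, so $D(P_{Y^n}\|T_{Y^n})=O(1)$. By (2), $I_n=n\rho+O(1)$. Thus $C=\rho$, and these inputs attain it.

*Finite graphs.* Fix any finite graph $g$ with any initial node, and keep the same inputs. Average the laws of $(S_{t-1},Q_{t-1},A_{t-1},X_t,Y_t)$ over $1\le t\le n$. These averages are tight, because $\Pr\{A_t\ge k\}\le(1-p_0)^k$. A subsequential limit $(S,Q,A,X,Y)$ has the following properties.

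- Its $(S,Q,X)$-marginal $\mu$ lies in $\mathcal M(g)$ and is supported on reachable pairs.
- $\Pr\{Y=1|Q,A\}=\theta_A$, by (10).
- $\Pr\{A=k\}\ge p_0(1-p_1)^k>0$ for every $k$.
- $C=\lim I_n/n=\mathbb EH_2(\theta_A)-\mathbb EH_2(p_S)$, again by (10).

The variable $\theta_A$ takes infinitely many values with positive probability, so it is not a function of the finite variable $Q$. Strict concavity of $H_2$ gives
$$I_\mu(S,X;Y|Q)=\mathbb EH_2\big(\mathbb E[\theta_A|Q]\big)-\mathbb EH_2(p_S)>C.$$
Hence $U(g)>C$.

If $g$ carries a certificate of level $\rho'$, average (1) under $\mu$. The potential cancels, leaving
$$\rho'\ge\mathbb E_\mu r_T\ge I_\mu(S,X;Y|Q)>C.\qquad∎$$

The original formulation in [4] starts in a closed communicating class of state–context pairs. It admits only policies with a unique stationary law on that class. Our policy has full support, so it is admissible and $\mu$ is its stationary law. The strict inequality therefore holds in that formulation too.

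## 8. Proof of Theorem 5

The channel $\mathsf{SRT}_d(a)$ of [1] has binary input and output. Its states are $R,J,F_1,\dots,F_d,F'_1,\dots,F'_{d-1}$, and it starts in $R$. Put $F_0=R$ and $F'_0=J$.

| State | Input | Output | Next state |
|---|---|---|---|
| $R$ | 0 | 0 | $R$ |
| $R$ | 1 | fair bit | $F_d$ |
| $F_k$, $1\le k\le d$ | 0 | $\mathbf 1\{k=d\}$ | $F_{k-1}$ |
| $F_k$, $1\le k\le d$ | 1 (premature) | $\mathbf 1\{k=d\}$ | $F'_{k-1}$ |
| $F'_k$, $1\le k<d$ | any | 0 | $F'_{k-1}$ |
| $J$ | any | 0, with probability $1-a$ | $R$ |
| $J$ | any | 1, with probability $a$ | $F_d$ |

The channel is connected. The left side of (5) increases from $-\infty$ to $\infty$ on $(1,\infty)$, so $\lambda$ is unique. Since $1\le\gamma\le2$, the right side is at most $5/4$, and hence $\lambda<2$. If $\gamma=1$, then $\lambda=\lambda_d$.

*Cycles.* Divide time into cycles, each ending $d$ uses after an entry into $F_d$. A cycle starts in $R$ or $J$. It emits a word
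$$w_{k,b}=0^k\,b\,1\,0^{d-1},\qquad k\ge0,\ b\in\{0,1\},$$
of length $k+d+1$. These words are prefix-free because $d\ge2$.

Consider a strategy that never waits in $R$ forever. Given the past, the next word has one of the following laws:
$$P_k=\tfrac12(\delta_{w_{k,0}}+\delta_{w_{k,1}})\quad(\text{from }R,\ k\ge0),$$
$$P'_k=a\,\delta_{w_{0,1}}+(1-a)P_k\quad(\text{from }J,\ k\ge1).$$
After the first cycle, the encoder can realize any prescribed sequence of these laws. It selects $R$ or $J$ by its input in $F_1$, and it selects $k$ by waiting in $R$.

Define a law $\nu$ on words by
$$\nu(w_{0,0})=\frac{\gamma^{-1}}{2\lambda^{d+1}},\qquad\nu(w_{0,1})=\frac{\gamma}{2\lambda^{d+1}},\qquad\nu(w_{k,b})=\frac1{2\lambda^{k+d+1}}\quad(k\ge1).$$
Its total mass is one by (5). Direct substitution gives
$$\begin{aligned}
D(P_k\|\nu)&=\mathbb E_{P_k}|w|\,\log\lambda,\\
D(P'_k\|\nu)&=\mathbb E_{P'_k}|w|\,\log\lambda+\big[a-H_2(a)-a\log\gamma\big].
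\end{aligned} \tag{11}$$
The bracket is nonpositive for $a\le a_c$ and zero for $a>a_c$.

*Converse in (a).* Let $T$ be the law of a concatenation of independent $\nu$-words. Extend a length-$n$ strategy $\sigma$ by using input 1 after time $n$. Let $N$ be the first cycle end at or after time $n$, so that $N\le n+d+1$.

The stopped string $Y^N$ determines $Y^n$. Data processing, the chain rule over cycles, and (11) give
$$D(W_{R,\sigma}\|T_{Y^n})\le\mathbb E\log\frac{P(Y^N)}{T(Y^N)}\le\mathbb EN\,\log\lambda.$$
By (F1), $V_n(R)\le(n+d+1)\log\lambda$. Thus $C\le\log\lambda$.

*Achievability in (a).* Put $r_k=(\lambda-1)\lambda^{-k}$ for $k\ge1$; these weights sum to one. Put $\beta=(\gamma-\gamma^{-1})/(2a)$ if $a>a_c$, and $\beta=0$ otherwise. Comparing the masses of each word shows that
$$\lambda^{d+1}\nu=\gamma^{-1}P_0+\beta\sum_{k\ge1}r_kP'_k+\Big(\frac1{\lambda-1}-(1-a)\beta\Big)\sum_{k\ge1}r_kP_k.$$
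All coefficients are nonnegative. Indeed, if $\beta>0$ then $a>1/2$, and so
$$(1-a)\beta\le\frac{\gamma-\gamma^{-1}}2\le\frac34<\frac1{\lambda-1}.$$

By (11), every component $P$ of positive weight has $D(P\|\nu)=\mathbb E_P|w|\log\lambda$. After an initial cycle of law $P_0$, choose the laws of $m$ cycles independently from this mixture. Their words are independent with law $\nu$. They carry $m\bar\ell\log\lambda$ bits of information about the choices, where $\bar\ell=\mathbb E_\nu|w|$.

Take $n=d+1+\lceil m\bar\ell\rceil$. Word lengths have finite variance, so the part of these words emitted after time $n$ has expected length $O(\sqrt m)$. By (F2), discarding it loses $O(\sqrt m)$ bits. Hence
$$V_n(R)\ge m\bar\ell\log\lambda-O(\sqrt m),$$
and $C\ge\log\lambda$.

*Part (b).* Let $a=1$. For each message, consider the positive-probability trajectory on which every fair bit equals 1. Its output is $y_t=e_t+e_{t-1}$, where $e_t$ indicates entry into $F_d$ at time $t$ and $e_0=0$.

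Successive ones of $e$ are separated by at least $d$ zeros. There are $O(\lambda_d^n)$ such sequences of length $n$. A zero-error code needs distinct outputs for distinct messages, so its asymptotic rate is at most $\rho_d$. The zero-error code of [1, Lemma 2] never visits $J$ and attains $\rho_d$.

*Part (c).* Here $\gamma=1$ and $\xi:=\max\{2a,1-a\}\le1$. For every word $w$,
$$P_k(w)\le\lambda_d^{|w|}\nu(w),\qquad P'_k(w)\le\xi\lambda_d^{|w|}\nu(w).$$
Condition on any random seed, and extend each message's strategy as in the converse.

A cycle contains at most one premature request, and such a request makes the next cycle start in $J$. So if $N_{\rm p}\ge j$, at least $j-1$ of the cycles up to time $N$ start in $J$. On that event,
$$P(y^N|\mathsf m)\le\lambda_d^{n+d+1}\xi^{j-1}T(y^N).$$
Sum over the correctly decoded pairs $(\mathsf m,y^N)$ with $N_{\rm p}\ge j$, and divide by $M$. Each stopped string is decoded to one message, and the stopped strings have total $T$-mass at most one. This proves (c). ∎
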